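# ANTIFERROMAGNETIC SPIN FLUCTUATIONS OF ANY RANGE SELECT $d_{x^2-y^2}$ PAIRING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the symmetry of the pairs formed on the square lattice by a retarded spin-fluctuation interaction of Ornstein–Zernike form. The Fermi surfaces covered include those of the $t$–$t'$ band with $|t'|<4t/9$, at every filling with a finite density of states. We prove that the leading even-frequency eigenvalue of the Eliashberg equation is nondegenerate and has $d_{x^2-y^2}$ symmetry for every correlation length, temperature and coupling strength. The gap has only the four diagonal nodes, and triplet eigenvalues are at most one third as large. Below the transition, the uniform singlet state of lowest free energy is unique and remains pure $d_{x^2-y^2}$. We also treat the Bethe–Salpeter equation on the whole Brillouin zone, and the two-leg ladder.

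## 1 Introduction

Antiferromagnetic spin fluctuations have long been associated with $d_{x^2-y^2}$ pairing [1]. From numerical results for an $8\times8$ Hubbard lattice and for two-leg ladders, Scalapino [2] concluded that short-range antiferromagnetic correlations suffice for this, with no need for a sharp peak in the pairing vertex. Cluster calculations have since found that the $d$-wave part of the vertex is well represented by a multiple of the spin susceptibility [3], although this representation has its limits [4].

Even for a given vertex of this kind, the evidence that $d_{x^2-y^2}$ beats every other channel has been numerical or asymptotic. It comes from solutions of the gap equation at selected parameters [5] and from expansions about hot spots [6]. The weak-coupling Hubbard vertex has likewise been diagonalized numerically [7]. The outcome is not automatic. Profe, Gingras and Valentí [8] point out that a boson-exchange vertex is degenerate among the singlet symmetries on each shell of neighbors, so that the propagators must decide between them. Simple peaked interactions can also favor $g$-wave [9] or sign-changing $s$-wave [10] pairs. The rigorous results on Eliashberg theory known to us [11–13] concern attractive kernels with no momentum dependence, for which the question does not arise.

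In this paper we prove the selection of $d_{x^2-y^2}$ pairing for the Ornstein–Zernike vertex, without a small parameter. We begin with the square lattice. There the vertex can be split exactly into a repulsion that $d_{x^2-y^2}$ pairs do not feel and a remainder whose every matrix element favors their sign pattern. This settles both the linear and the nonlinear Eliashberg equations. We then restore the states far from the Fermi surface, and finally consider the ladder.

We take the band

$$\varepsilon_{\bf p}=-2t(\cos p_x+\cos p_y)-4t'\cos p_x\cos p_y-2t''(\cos2p_x+\cos2p_y),\tag{1}$$

with $t>0$, and write

$$\gamma_{\bf p}=\tfrac12(\cos p_x+\cos p_y),\qquad d_{\bf p}=\tfrac12(\cos p_x-\cos p_y).\tag{2}$$

The singlet vertex is

$$\Gamma=U+V,\qquad V({\bf q},i\omega_m)=\sum_j\frac{A_j}{b_j+u_j|\omega_m|+v_j\omega_m^2+\gamma_{\bf q}},\tag{3}$$

and the triplet vertex is $-V/3$. The sum is finite, with $A_j>0$, $b_j>1$ and $U,u_j,v_j\ge0$. Each term is a lattice version of the susceptibility of Ref. [14], peaked at $(\pi,\pi)$, with a correlation length given by $b_j=1+1/(4\xi_j^2)$. Both overdamped and propagating modes are included. Equation (3) is our starting assumption; we do not derive it from the Hubbard Hamiltonian.

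With $p=({\bf p},\omega_n)$, the Bethe–Salpeter equation is

$$\lambda\,\phi(p)=-\int dw(p')\,\Gamma(p-p')\,\phi(p').\tag{4}$$

In its whole-zone form, $\int dw=(T/N)\sum_p|G(p)|^2$. In its Eliashberg form, $\int dw=\pi T\sum_n\oint d\nu/|\tilde\omega(p)|$. Here $d\nu$ is the density of states along the Fermi surface, $\tilde\omega$ is the frequency renormalized by the self-energy, and the sum has an arbitrary cutoff.

We assume that $w$ is a finite positive measure, invariant under the point group and under $\omega\to-\omega$, and not concentrated on the zone diagonals. The operator in Eq. (4) is then compact and self-adjoint on $L^2(w)$. We consider even-frequency pairing throughout. The tops of the spectra in the $s$, $d_{x^2-y^2}$, $d_{xy}$, $g_{xy(x^2-y^2)}$ and triplet channels are denoted by $\lambda_s,\lambda_d,\lambda_{xy},\lambda_g,\lambda_t$. Each channel includes all of its harmonics.

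The geometric condition we shall need is that, for some constant $\gamma_0$,

$$(\gamma_{\bf p}-\gamma_0)^2<(1-|\gamma_{\bf p}|)\,d_{\bf p}^2\qquad\text{for }w\text{-almost every }{\bf p}.\tag{5}$$

For near-neighbor hopping $\gamma$ is constant on the Fermi surface, so the Eliashberg weight satisfies this at once.

## 2 Two-Dimensional Lattice

Consider one term of Eq. (3) with $A_j=1$, at a fixed frequency transfer. Let $b>1$ be the momentum-independent part of its denominator. Put $f=\frac12(\sin p_x+\sin p_y)$ and $h=\frac12(\sin p_x-\sin p_y)$. With primes marking functions of ${\bf p}'$, define

$$C=\gamma\gamma',\quad E=dd',\quad X=ff',\quad Y=hh',\quad R^2=X^2+Y^2,\quad a=b+C .$$

We have $|\gamma|+|d|\le1$, $fh=-\gamma d$ and $\gamma^2+d^2+f^2+h^2=1$. The addition formula and the Schwarz inequality then give

$$\gamma_{{\bf p}\mp{\bf p}'}=C+E\pm(X+Y),\qquad XY=CE,\qquad |C|+|E|+|X|+|Y|\le1.\tag{6}$$

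The parts of $V$ that are even and odd under ${\bf p}'\to-{\bf p}'$ are therefore

$$V_e=\frac{a+E}{D(E)},\qquad V_o=-\frac{X+Y}{D(E)},\tag{7}$$

where

$$D(E)=(a+E)^2-R^2-2CE=a^2+E^2-R^2+2bE .$$

This is the product of the two denominators $b+\gamma_{{\bf p}\mp{\bf p}'}$, so $D\ge(b-1)^2$. Singlet pairs feel only $\Gamma_e=U+V_e$.

Let $\sigma$ be the reflection $p_x\leftrightarrow p_y$. Applied to ${\bf p}'$, it reverses $E$ and $Y$ and leaves $C$ and $X$ unchanged. Hence

$$\tfrac12\big[V_e({\bf p},\sigma{\bf p}')-V_e({\bf p},{\bf p}')\big]=dd'\,\frac{Z}{D(E)D(-E)},\qquad Z=b^2-C^2-E^2+R^2.\tag{8}$$

With $y=|X|+|Y|\le1$, Eq. (6) gives

$$Z=b^2-(|C|+|E|)^2+y^2\ \ge\ b^2-1+2y\ >\ 2by.\tag{9}$$

In particular $Z>0$ over the entire zone.

We use the Perron–Frobenius theorem in Jentzsch's form [15]: a bounded, symmetric, strictly positive kernel on a finite measure space has a positive, nondegenerate largest eigenvalue, with a strictly positive eigenfunction. Combined with a sign transformation, in the manner of Marshall [16], it gives our first result. This one does not require Eq. (5).

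**(I)** *For any $w$, the eigenvalue $\lambda_d$ is positive, nondegenerate within its channel, and larger than $\lambda_g$. Its eigenfunction is $\cos p_x-\cos p_y$ times a strictly positive function of momentum and frequency.*

The $d_{x^2-y^2}$ and $g$ channels together consist of the even-parity functions that are odd under $\sigma$. On these functions $-\Gamma$ acts as the kernel (8), summed over the terms of Eq. (3). Let $s={\rm sgn}\,d$. Multiplying this kernel by $ss'$ makes it strictly positive off the diagonals. Its leading eigenfunction $\chi>0$ is unique, and is therefore invariant under the point group and even in frequency. Thus $\phi=s\chi$ has $d_{x^2-y^2}$ symmetry. Inserting it on the right of Eq. (4) and using Eq. (8) gives the stated form everywhere in the zone.

We next compare with the $s$ and $d_{xy}$ channels. Let ${\bf p}$ and ${\bf p}'$ satisfy Eq. (5), and introduce

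$$a_0=b+\gamma_0(\gamma+\gamma')-\gamma_0^2,\qquad D_0=a_0^2-R^2,\qquad L=\frac{a_0}{D_0}.\tag{10}$$

These are unchanged when ${\bf p}'$ alone is reflected by $\sigma$. We will show that $L$ lies between $V_e({\bf p},{\bf p}')$ and $V_e({\bf p},\sigma{\bf p}')$, and that it is a positive semidefinite kernel.

Write $(\gamma-\gamma_0)(\gamma'-\gamma_0)=\theta E$. Equation (5) and the Schwarz inequality give

$$|\theta|<\sqrt{(1-|\gamma|)(1-|\gamma'|)}\le1-\sqrt{|C|}.$$

Set $x=a+E$ and note that $a_0=a-\theta E$. Both are at least $b-1$, and $x-a_0=(1+\theta)E$. We claim that

$$M\equiv1+\theta-2C/x>0.\tag{11}$$

This is clear for $C\le0$. For $C>0$,

$$x\ge b+|\gamma\gamma'|-(1-|\gamma|)(1-|\gamma'|)>|\gamma|+|\gamma'|\ge2\sqrt C,$$

so that $2C/x<\sqrt C<1+\theta$.

Direct subtraction now gives

$$D(E)-D_0=E\,\big[xM+(1+\theta)a_0\big],\qquad \frac{D(E)}{x}-\frac{D_0}{a_0}=E\Big[M+\frac{(1+\theta)R^2}{xa_0}\Big].\tag{12}$$

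Both brackets are positive. The first identity, applied to ${\bf p}'$ and to $\sigma{\bf p}'$, places $D_0$ between $D(E)$ and $D(-E)$. In particular $D_0\ge(b-1)^2$ and $a_0>R$. The left side of the second identity is $1/V_e-1/L$. Hence $L-V_e$ is nonzero and has the sign of $dd'$.

Since $a_0>R$, we may write

$$L=\int_0^\infty d\tau\,e^{-\tau a_0}\cosh\tau R,\qquad \frac1{D_0}=\int_0^\infty d\tau\,e^{-\tau a_0}\,\frac{\sinh\tau R}{R}.\tag{13}$$

Restoring the frequencies, $e^{-\tau a_0}$ is a positive constant times

$$e^{-\tau\gamma_0\gamma}\;e^{-\tau\gamma_0\gamma'}\;e^{-\tau u_j|\omega-\omega'|}\;e^{-\tau v_j(\omega-\omega')^2}.$$

The first two factors form a positive kernel of rank one. The last two are Fourier transforms of positive measures, and so are positive semidefinite kernels. The hyperbolic functions in Eq. (13) are power series with positive coefficients in $R^2=f^2f'^2+h^2h'^2$, which is also positive semidefinite. Sums and pointwise products preserve this property. Thus $L$ and $1/D_0$ are positive semidefinite in momentum and frequency jointly.

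Summing over the terms of Eq. (3) and including $U$, we arrive at the decomposition

$$\Gamma_e(p,p')={\cal L}(p,p')-s({\bf p})\,K(p,p')\,s({\bf p}').\tag{14}$$

The operator ${\cal L}$ is positive semidefinite and annihilates every function that is odd under $\sigma$. The kernel $K$ is bounded, symmetric and strictly positive, and has the symmetries of $\Gamma_e$. This gives the main result.

**(II)** *Under condition (5), $\lambda_d$ is nondegenerate and exceeds every other singlet eigenvalue. Moreover $\lambda_t\le\lambda_d/3$.*

Let $k$ be the largest eigenvalue of $K$ and $\chi$ its eigenfunction. For any singlet $\phi$,

$$-\langle\phi,\Gamma_e\phi\rangle\le\langle s\phi,K\,s\phi\rangle\le k\,\|\phi\|^2.\tag{15}$$

The second inequality is an equality only for $\phi\propto s\chi$. By uniqueness $\chi$ is fully symmetric. Hence $s\chi$ has $d_{x^2-y^2}$ symmetry and is annihilated by ${\cal L}$, so it saturates the first inequality too. Thus $k=\lambda_d$, and no other singlet reaches this value.

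For triplets the kernel is $-V_o/3=(X+Y)/[3D(E)]$, term by term. The kernel $(X+Y)/D_0$ is positive semidefinite, so subtracting one third of it can only raise $\lambda_t$. What remains has modulus at most $\frac13y\,|1/D(E)-1/D_0|$.

A triplet eigenfunction can be chosen even or odd under $\sigma$. Then $|\phi|$ is even, and we may average this bound over ${\bf p}'$ and $\sigma{\bf p}'$. Because $D_0$ lies between $D(E)$ and $D(-E)$, the average is

$$\frac13\,\frac{2by\,|E|}{D(E)D(-E)}\le\frac13\,\frac{Z\,|E|}{D(E)D(-E)},$$

where we used Eq. (9). By Eqs. (8) and (14), the right side is one third of the same average of $K$. Therefore $\lambda\|\phi\|^2\le\frac13\langle|\phi|,K|\phi|\rangle\le\frac13\lambda_d\|\phi\|^2$, which completes the proof.

We now check Eq. (5) for the band (1). Put $\alpha_\pm=(t'\pm2t'')/t$ and suppose that

$$|\alpha_-|\sqrt z+|\alpha_+|(2-z)<1\qquad\text{for }0\le z\le1.\tag{16}$$

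For $t''=0$ this reads $|t'|<4t/9$. For $t''=-t'/2$ it reads $|t'|<t/2$.

The Fermi surface is a level set of $e(\gamma)-\alpha_-d^2$, where $e(\gamma)=\gamma+\alpha_+\gamma^2$. Take a point on it and let $z=1-|\gamma|\ge|d|$. Every chord of $e$ from $\gamma$ to a point of $[-1,1]$ has slope at least $1-|\alpha_+|(2-z)>|\alpha_-|\sqrt z$. Both $e(1)-e(\gamma)$ and $e(\gamma)-e(-1)$ are thus at least $|\alpha_-|z^{3/2}\ge|\alpha_-|d^2$.

It follows that there is a unique $\gamma_0\in[-1,1]$ with $e(\gamma_0)=e(\gamma)-\alpha_-d^2$, and it is common to the whole Fermi surface. The bound on the slope gives $|\gamma-\gamma_0|<\sqrt z\,|d|$ whenever $d\ne0$. This is Eq. (5), since the nodal points carry no weight. So (II) holds for the Eliashberg equation at every filling with a finite density of states. Hot spots need not exist, and the self-energy may vary arbitrarily along the Fermi surface, subject to symmetry.

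Conditions on both the geometry and the line shape are needed. For a single static term with large $b$,

$$\Gamma_e=U+b^{-1}-b^{-2}(\gamma\gamma'+dd')+O(b^{-3}).$$

The $s$-wave trial function $\gamma-\bar\gamma$, with $\bar\gamma$ the mean of $\gamma$, then wins whenever the variance of $\gamma$ exceeds the mean of $d^2$. This happens for small pockets of equal weight at $(0,0)$ and $(\pi,\pi)$, the geometry of Ref. [10]. It also shows that the factor $1-|\gamma|$ in Eq. (5) cannot be replaced by any constant greater than one.

For a general line shape $V=W(\gamma_{\bf q})$, the left side of Eq. (8) behaves as $-dd'[W'(1)+W''(1)]$ at small momenta. For $W=(b+\gamma_{\bf q})^{-2}$ with $b<2$, the bracket is positive. The $\cos p_x-\cos p_y$ harmonic is then repulsive on a small Fermi surface, even though the vertex rises monotonically toward $(\pi,\pi)$.

The linear equation leaves open whether a second component, such as $is$ or $id_{xy}$, appears below the transition. Equation (14) decides this as well. Hold the vertex fixed and describe a uniform singlet state by its energy-integrated propagators $g$ (real) and $F$ (complex). Both are even in ${\bf p}$, with $g$ odd and $F$ even in frequency, and $g^2+|F|^2=1$. The momentum-dependent version of the free energy of Ref. [11] is, up to a positive factor and a constant,

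$${\cal F}=-\int\omega\,g-\frac{\pi T}{2}\iint\big[V^-gg'-\Gamma^+\,{\rm Re}\,F^*F'\big].\tag{17}$$

Here $\int$ means $\sum_{\omega_n>0}\oint d\nu$, and

$$V^-=V_e(\omega-\omega')-V_e(\omega+\omega')\ge0,\qquad \Gamma^+=\Gamma_e(\omega-\omega')+\Gamma_e(\omega+\omega').$$

Varying Eq. (17) gives the nonlinear Eliashberg equations. In the normal state $g=1$ and $\tilde\omega=\omega+\pi T\int V^-$, and we evaluate $\lambda_d(T)$ with this $\tilde\omega$.

**(III)** *Under condition (5), ${\cal F}$ has a minimizer that is unique up to an overall phase. It is the normal state if $\lambda_d\le1$. If $\lambda_d>1$, it is a pure $d_{x^2-y^2}$ state that vanishes only on the diagonals.*

Write $\Gamma^+={\cal L}^+-sK^+s'$ as in Eq. (14). Dropping ${\cal L}^+$ cannot raise ${\cal F}$. Neither can the further replacement of $(g,sF)$ by $(|g|,|F|)$, which lowers it strictly unless $g\ge0$ and $sF$ has a constant phase. Hence ${\cal F}\ge{\cal F}_0[\rho]$, where $\rho=|F|^2$ and

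$${\cal F}_0=-\int\omega\sqrt{1-\rho}-\frac{\pi T}2\iint\Big[V^-\sqrt{(1-\rho)(1-\rho')}+K^+\sqrt{\rho\rho'}\Big].\tag{18}$$

All couplings are now nonnegative, so we can use the convexity that Rens [13] found for the isotropic attractive problem. The geometric mean is concave and the first term is strictly convex, so ${\cal F}_0$ is strictly convex in $\rho$. It is also continuous on the closed, bounded, convex subset $0\le\rho\le1$ of $L^2$. It therefore has exactly one minimizer $\rho_*$, which must be invariant under the point group.

The function $F=s\sqrt{\rho_*}$ then has $d_{x^2-y^2}$ symmetry and is annihilated by ${\cal L}^+$. It attains the lower bound, and the conditions for equality show that it is the only minimizer up to a phase.

At $\rho=0$, the slope of ${\cal F}_0$ in the direction $\rho$ is

$$\frac12\int\tilde\omega\rho-\frac{\pi T}2\iint K^+\sqrt{\rho\rho'}.$$

This is nonnegative in all directions exactly when $\lambda_d\le1$, so by convexity $\rho_*=0$ exactly then. Otherwise, stationarity makes $F$ a positive multiple of $-\int\Gamma^+F'$ at each point. By Eq. (8), this is $d$ times a strictly positive function. This proves (III), and excludes $d+is$, $d+id_{xy}$, $d+ig$ and nematic $d+s$ minimizers at every temperature.

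We now return to the whole-zone equation, which is the form used in Ref. [2]. Result (I) applies to it without restriction, but the tails of $|G|^2$ violate Eq. (5). We can control them in three regimes. In the last two we take $t'=t''=0$ and an arbitrary local self-energy, so that

$$G^{-1}=i\tilde\omega_n-\varepsilon_{\bf p}+\mu_n,\qquad|\tilde\omega_n|\ge|\omega_n|.$$

**(IV)** *On the infinite lattice, $\lambda_d$ is the nondegenerate leading singlet eigenvalue of the whole-zone equation in each of the following cases.*

*(a) At all sufficiently low $T$, for bare propagators with a band obeying Eq. (16) and a Fermi velocity that nowhere vanishes.*

*(b) At half filling, $\mu_n=0$, for every $T$ and every correlation length.*

*(c) For $|\mu_n|\le\bar\mu$, provided that*

$$r\kappa<1,\qquad(t^2+\bar\mu^2)\Big(1+\frac{\bar\mu^2}{\pi^2T^2}\Big)<4t^2,\tag{19}$$

*where $\kappa=1+(t^2+\bar\mu^2)/(\pi T)^2$, $r=(b+\sqrt{b^2-1})^{-2}$ and $b=\min_jb_j$.*

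For example, Eq. (19) holds whenever all $\xi_j\le1$, $T\ge t/4$ and $\bar\mu\le0.8t$.

In case (a), the total weight of $w$ diverges logarithmically as $T\to0$. The weight with $|\varepsilon_{\bf p}-\mu|>\delta$ or $|\omega_n|>\delta$ stays bounded for each $\delta>0$. The normalized weight therefore converges weakly to the normalized measure $d\nu$ at $\omega=0$, to which (II) applies.

In each channel the kernel is bounded and continuous, so the traces of its second and higher powers converge. These traces are the moments of the measure $\sum_i\lambda_i^2\,\delta(\lambda-\lambda_i)$. The nonzero normalized eigenvalues thus converge, and the strict ordering in (II) holds at low enough $T$.

For (b) and (c) we go to real space. Let $\psi_n(\ell)$ be the Fourier transform of $|G|^2\phi$. In each channel, a positive leading eigenvalue is the maximum of $B/{\cal N}$, where

$$B=-T\sum_{\ell,n,n'}\Gamma_{nn'}(\ell)\,\psi_n^*(\ell)\psi_{n'}(\ell),\qquad{\cal N}=\sum_n\Big[\tilde\omega_n^2\|\psi_n\|^2+\|(\varepsilon-\mu_n)\psi_n\|^2\Big],\tag{20}$$

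and $\varepsilon$ is the hopping operator. Write each denominator in Eq. (3) as a Laplace integral. The Fourier transform of $e^{-\tau\gamma_{\bf q}}$ is $(-1)^{\ell_x+\ell_y}I_{\ell_x}(\tau/2)I_{\ell_y}(\tau/2)$, with positive Bessel functions. Hence the matrix $\Gamma_{nn'}(\ell)$ is positive semidefinite on the even sublattice, and those sites make no positive contribution to $B$.

At half filling ${\cal N}$ does not couple the sublattices, so we may take $\psi$ to live on the odd one. Given an $s$ or $d_{xy}$ function there, multiply it by ${\rm sgn}(|\ell_x|-|\ell_y|)$. The result has $d_{x^2-y^2}$ or $g$ symmetry, respectively.

No odd site lies on a diagonal, so $B$ is unchanged. At an even site off the diagonals all four neighbors receive the same sign, so $|\varepsilon\psi|$ is unchanged. On the diagonals $\varepsilon\psi$ now vanishes by symmetry. Thus ${\cal N}$ does not increase, and

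$$\lambda_s\le\max(\lambda_d,0),\qquad\lambda_{xy}\le\max(\lambda_g,0).\tag{21}$$

This makes precise the familiar argument that repulsion along the diagonals favors nodes there [6].

With (I), Eq. (21) gives $\lambda_{xy}<\lambda_d$. If $\lambda_s$ were equal to $\lambda_d$, the transformed $s$-wave maximizer would be the eigenfunction in (I). Its near-neighbor amplitude is a sum of $d^2$ times positive weights, and so is nonzero. The original function would then have $(\varepsilon\psi)(0)=-4t\psi(1,0)\neq0$, and ${\cal N}$ would have decreased strictly. This contradiction proves (b).

Equation (21) uses only the positivity of $\Gamma$ on the even sublattice, and holds also on periodic lattices of even side. It therefore applies when $V$ is a positive multiple of the *exact* spin susceptibility of the half-filled repulsive Hubbard model, the self-energy still being local. Indeed, a particle-hole transformation of one spin species turns $(-1)^{\ell_x+\ell_y}\chi(\ell,\tau)$ into the on-site pair correlation of the attractive model. In the auxiliary-field representation [17], this is the square of a real propagator averaged with a nonnegative weight. So $\chi(\ell,\tau)\ge0$ on even sites, which makes $\chi(\ell,\omega_n-\omega_{n'})$ positive semidefinite there.

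For case (c), let $J_{nn'}=-\Gamma_{nn'}(1,0)>0$. We first show that $|\Gamma_{nn'}(\ell)|\le rJ_{nn'}$ on all odd sites beyond the near neighbors. Expanding in $\gamma_{\bf q}$ expresses $|V(\ell)|$ as a positive sum of random-walk probabilities. Each is a product of binomial probabilities for $m=\ell_x+\ell_y$ and $m'=\ell_x-\ell_y$. The largest value beyond the near neighbors therefore occurs at $(m,m')=(3,1)$. For one term, with $m'=1$ and odd $m>0$,

$$|V|=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{\zeta^m\cos k}{\sqrt{b^2-\cos^2k}},\qquad\zeta=\frac{\cos k}{b+\sqrt{b^2-\cos^2k}}.$$

The integrand is nonnegative and $\zeta^2\le r$, which gives the bound.

Let $P_n$ be the norm of $\psi_n$ on the four near neighbors, and $Q_n$ its norm on the remaining odd sites. A $d_{x^2-y^2}$ trial function confined to the near neighbors has ${\cal N}=\sum_n(\tilde\omega_n^2+t^2+\mu_n^2)P_n^2$. Hence, for every nonnegative sequence $P_n$,

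$$T\sum_{nn'}J_{nn'}P_nP_{n'}\le\lambda_d\sum_n(\tilde\omega_n^2+t^2+\bar\mu^2)P_n^2 .$$

Applying this to both $P_n$ and $Q_n$, we find for arbitrary $\psi$

$$B\le\lambda_d\sum_n\big[(\tilde\omega_n^2+t^2+\bar\mu^2)P_n^2+r\kappa\,\tilde\omega_n^2Q_n^2\big].\tag{22}$$

For an $s$-wave function, $|(\varepsilon\psi_n)(0)|=2tP_n$. Keep only the origin in the last term of ${\cal N}$ and minimize over $\psi_n(0)$. This gives

$${\cal N}\ge\sum_n\Big[\tilde\omega_n^2(P_n^2+Q_n^2)+\frac{4t^2P_n^2}{1+\mu_n^2/\tilde\omega_n^2}\Big].\tag{23}$$

The same bound holds for $d_{xy}$ functions, which have $P_n=0$. Under Eq. (19), Eqs. (22) and (23) give $B<\lambda_d{\cal N}$ in both channels. Together with (I), this proves (c).

## 3 Ladders

A two-leg ladder has no diagonal reflection. A gap is called $d_{x^2-y^2}$-like if it has opposite signs on the bonding and antibonding bands. Pairing of this kind is known from density matrix renormalization group calculations [18] and from the weak-coupling renormalization group [19]. Here we note that the algebra of Section 2 also produces it for every correlation length.

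Take the static vertex

$$\Gamma({\bf q})=U+\frac{A}{b+\cos q_x+\eta\cos q_y},\qquad q_y=0,\pi,\tag{24}$$

with $b_-\equiv b-\eta>1$ and $\eta\ge1/3$. Equal rung and leg couplings correspond to $\eta=1/2$. Suppose both bands cross the Fermi level, at $\pm k_1$ and $\pm k_2$, and put $c_i=\cos k_i$. On the Fermi points the singlet vertex is the $2\times2$ matrix $\Gamma_{ij}=U+A/\Phi_{ij}$, where

$$\Phi_{ij}=b_{ij}+c_ic_j-\frac{(1-c_i^2)(1-c_j^2)}{b_{ij}+c_ic_j},\qquad b_{11}=b_{22}=b_-+2\eta,\quad b_{12}=b_-.\tag{25}$$

Clearly $0<\Phi_{12}\le b_-+|c_1c_2|$. Since $2\eta>1/(1+2\eta)$, we also have $\Phi_{ii}>b_-+c_i^2$. Therefore

$$\frac1{\Phi_{11}}+\frac1{\Phi_{22}}<\frac1{b_-+c_1^2}+\frac1{b_-+c_2^2}\le\frac2{b_-+|c_1c_2|}\le\frac2{\Phi_{12}}.\tag{26}$$

The middle step is equivalent to $(b_--|c_1c_2|)(|c_1|-|c_2|)^2\ge0$.

Thus $\Gamma_{12}>\frac12(\Gamma_{11}+\Gamma_{22})$, and the determinant is negative. For any positive band weights there is exactly one attractive eigenvalue. Its eigenvector is orthogonal to the positive Perron–Frobenius vector of $\Gamma$, so it changes sign between the bands. This holds for every $U\ge0$ and any positions of the Fermi points. In one dimension the Bethe–Salpeter equation omits competing particle-hole singularities, so this fixes the sign structure of the pairs but not the decay of their correlations.

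## 4 Conclusions

For the Ornstein–Zernike vertex, the conclusion drawn from numerical data in Ref. [2] holds as a theorem. A single condition on the Fermi surface, Eq. (5), makes $d_{x^2-y^2}$ the unique leading solution of the Eliashberg equation at every correlation length, temperature and coupling. A large Fermi surface is not required. The same condition bounds the triplet eigenvalues by $\lambda_d/3$ and rules out mixed singlet order below the transition. The underlying reason is Eq. (14): the $d_{x^2-y^2}$ sign pattern gains from every matrix element of $K$ and avoids the repulsion ${\cal L}$ completely.

These results concern the pairing equations with a prescribed commensurate vertex. They do not establish superconductivity in the Hubbard model itself, and they do not address odd-frequency or finite-momentum pairs. For the doped whole-zone equation, (I) always holds, but the comparison with the $s$ and $d_{xy}$ channels remains open outside the regimes listed in (IV).
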